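\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\mathrm{Tr}\,}
\newcommand{\floor}[1]{\lfloor#1\rfloor}

\begin{document}

\title[The Killip--Kiselev--Last bound]
{A short proof of the Killip--Kiselev--Last upper bound on wavepacket spreading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Killip, Kiselev and Last showed that a portion of a one-dimensional wavepacket
stays in a box whose size can be read off from the solutions of the eigenvalue
equation at real energies. We give a short proof of their theorem which uses
neither variation of parameters nor estimates on the $m$ function. It applies
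to the half-line and to the whole line, and gives the constant $2/5$. We also
recover their upper bound for the Fibonacci Hamiltonian, with a smaller exponent
and without any analysis of the spectrum.
\end{abstract}

\maketitle

\section{Introduction}

A quantum particle with Hamiltonian $H$ and initial state $\psi$ is found at time
$t$ in the state $e^{-iHt}\psi$. When $H$ acts on a lattice and $\psi$ is
concentrated near the origin, one would like to know how large a box is needed to
hold this state. Lower bounds on the size of the box follow from continuity of the
spectral measure, by an argument of Guarneri \cite{Gu} (see also \cite{Last}).
A general upper bound, for a portion of the wavepacket, was found by Killip,
Kiselev and Last \cite{KKL}. Later methods \cite{BLS,DT2,JSB} control the whole
wavepacket, but they assume bounded coefficients and lose powers of the time.
The bound of \cite{KKL} has a universal constant and holds at every time.

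The proof in \cite{KKL} extends the subordinacy theory of Jitomirskaya and Last
\cite{JL1}. The Weyl solution at a complex energy is compared with solutions at a
nearby real energy by variation of parameters. This leads to a chain of
inequalities for the $m$ function, which are then integrated by means of Parseval's
identity. Damanik and Tcheremchantsev \cite[Appendix]{DT1} simplified these
inequalities within the same scheme.

Our aim is to give a proof that needs none of these steps. Parseval's identity
integrates over Lebesgue measure, so it requires an estimate on a whole interval
around each good energy $E$. We replace it by an inequality that integrates over
the spectral measure, and then only a point directly above $E$ matters. The
determinant that defines the length scale of \cite{KKL} can only increase when the
energy moves vertically, because it is built from polynomials with real zeros.
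What remains is the bound $\|(H-z)^{-1}\|\le 1/\mathrm{Im}\,z$, applied to one
block of the resolvent.

We work in the setting of \cite{KKL}. Let
\begin{equation}\label{jacobi}
(Hu)(n)=a(n)u(n+1)+a(n-1)u(n-1)+b(n)u(n)
\end{equation}
act on $\ell^2(\Z)$, or on $\ell^2(\Z_+)$, $\Z_+=\{1,2,\dots\}$, with the boundary
condition $u(0)=0$. The coefficients are real and may be unbounded, $a(n)\ne0$, and
$\sum|a(n)|^{-1}$ diverges at each infinite end, so that $H$ is self-adjoint. We
normalize $a(0)=1$ and write $\mu$ for the spectral measure of $\delta_1$.
A \emph{solution at $z$} is a sequence, not necessarily square summable, on which
the right-hand side of \eqref{jacobi} equals $zu(n)$. The solution with
$u(0)=\sin\theta$, $u(1)=\cos\theta$ is denoted by $u_\theta(n,z)$.

For $L\geq1$, put $w(n)=1$ if $1\le n\le\floor{L}$, put
$w(\floor{L}+1)=L-\floor{L}$, and put $w(n)=0$ otherwise. Let
$\|f\|_L^2=\sum_n w(n)|f(n)|^2$, with inner product $\langle\cdot,\cdot\rangle_L$.
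For $E\in\R$ set
\begin{equation}\label{D}
D_L(E)=\max_\theta\|u_\theta(\cdot,E)\|_L\,\cdot\,\min_\theta\|u_\theta(\cdot,E)\|_L .
\end{equation}
This quantity increases with $L$, and the length scale $L_\epsilon^+(E)$ is defined
as the value of $L$ at which it equals $\epsilon^{-1}$. Time averages are taken in
the sense
\[
\langle A(t)\rangle_T=\frac2T\int_0^\infty e^{-2t/T}A(t)\,dt .
\]
Here is the main theorem of \cite{KKL}, in a slightly sharper form.

\begin{theorem}\label{half}
Let $H$ be the operator \eqref{jacobi} on $\ell^2(\Z_+)$. For all $T>0$ and $L>1$,
\begin{equation}\label{main}
\big\langle\|e^{-iHt}\delta_1\|_L^2\big\rangle_T
\ge\int_\R\frac{2D_L(E)^2}{T^2+4D_L(E)^2}\,d\mu(E)
\ge\frac25\,\mu\big(\{E\mid L^+_{T^{-1}}(E)\le L\}\big).
\end{equation}
\end{theorem}

\noindent{\it Remarks.} 1. The left-hand side is positive, so the strict inequality
of \cite[Theorem 1.1]{KKL} holds with any constant $C<2/5$. The constant produced
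by the original proof is below $1/400$.\\
2. The proof consists of Lemma~\ref{area}, Proposition~\ref{weyl} and
Lemma~\ref{dyn}. It relies only on the spectral theorem and the usual formula for
the Green function.

\medskip

The bound can also be expressed through the transfer matrix $\Phi(n,E)$, which maps
$(u(1),u(0))^t$ to $(u(n+1),u(n))^t$ for each solution $u$ at $E$. Let
$\|\Phi(E)\|_L^2=\sum_{n\ge1}w(n+1)\|\Phi(n,E)\|^2$, and let $\tilde L^+_\epsilon(E)$
be the value of $L$ at which $\|\Phi(E)\|_L=2\|\Phi(1,E)^{-1}\|\epsilon^{-1}$.

\begin{corollary}\label{transfer}
If $L\ge2$, then \eqref{main} holds with $\tilde L^+_{T^{-1}}$ in place of
$L^+_{T^{-1}}$.
\end{corollary}

On the whole line, let $\|f\|^2_{L_1,L_2}$ be the sum of $\|f\|_{L_2}^2$ and
\begin{equation}\label{left}
\sum_{n=-\floor{L_1}}^{0}|f(n)|^2+(L_1-\floor{L_1})\,|f(-\floor{L_1}-1)|^2 .
\end{equation}
The reflection $n\mapsto1-n$ turns \eqref{left} into $\|\cdot\|^2_{L_1+1}$. We
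define $D^-_{L_1}$, $L^-_\epsilon$ and $\tilde L^-_\epsilon$ as the mirror images of
the quantities above, with \eqref{left} as the squared norm at scale $L_1$. The next
statement contains \cite[Theorem 1.5]{KKL}.

\begin{theorem}\label{whole}
Let $H$ be the operator \eqref{jacobi} on $\ell^2(\Z)$. For all $T>0$ and
$L_1,L_2>1$,
\[
\big\langle\|e^{-iHt}\delta_1\|_{L_1,L_2}^2\big\rangle_T\ge\frac25\,
\mu\big(\{E\mid L^-_{T^{-1}}(E)\le L_1,\ L^+_{T^{-1}}(E)\le L_2\}\big).
\]
If $L_1,L_2\ge2$, the scales $\tilde L^\pm_{T^{-1}}$ may be used instead.
\end{theorem}

The principal application in \cite{KKL} is to the Fibonacci Hamiltonian $H_\lambda$.
This is the operator on $\ell^2(\Z)$ with $a\equiv1$ and $b=\lambda V$, where
$V(n)=\floor{(n+1)\omega}-\floor{n\omega}$ and $\omega=(\sqrt5-1)/2$. The argument
there follows Raymond's description \cite{Ray} of the bands of the periodic
approximants and bounds the derivatives of traces on each band. We estimate
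$D_L(E)$ directly, at every real energy.

\begin{theorem}\label{fib}
Let $\lambda\ge4$ and $p(\lambda)=6\log(\omega^{-1})/\log(4\lambda-8)$. For all
$T>0$,
\[
\big\langle\|e^{-iH_\lambda t}\delta_1\|^2_{L,L}\big\rangle_T\ge\frac25,
\qquad\text{where } L=19\,(T+1)^{p(\lambda)} .
\]
\end{theorem}

\noindent{\it Remarks.} 1. This contains \cite[Theorem 1.6(i)]{KKL}, where the
exponent has the same form with a number smaller than $\lambda$ in place of
$4\lambda-8$. We have $p(\lambda)<1$ for $\lambda\ge6.5$. At large coupling a
stronger bound is proved in \cite{DT2}, by complex analysis of the trace map.\\
2. We treat only upper bounds on spreading. The lower bounds in \cite{KKL}
(Theorems 1.3, 1.4 and 1.6(ii) there) are separate results and are not reproved.

\medskip

Several ingredients have precedents. Formula \eqref{Dsum} below is
\cite[Lemma 2.2]{KKL}; we include its derivation. The growth of a polynomial with
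real zeros away from the real axis is classical, and is applied to the discriminant
in \cite{BLS}. Bounding the tail of the Green function by the norm of the resolvent
and the growth of solutions at complex energies is the method of \cite{DT2} and
\cite[Proposition 2]{JSB}; Proposition~\ref{weyl} is a relative bound of that type.
The estimate \eqref{schur} is of the kind used for lower bounds on spreading in
\cite{Last} and \cite[Section 4]{KKL}, going back to Strichartz \cite{Str}. Here it
is used in the opposite direction, by duality. Finally, Lemma~\ref{repeat} is a
variant of Gordon's repetition argument \cite{Gor,JL2,Suto}, in which large traces
help rather than hurt.

Section 2 shows that a definite fraction of the Weyl solution lies inside the box.
Section 3 turns this into Theorems~\ref{half} and~\ref{whole} and
Corollary~\ref{transfer}. Section 4 is devoted to Theorem~\ref{fib}.

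\section{Bounds on the Weyl solution}

In this section $H$ may act on either the half-line or the whole line. For two
solutions $f,g$ at $z$, the Wronskian $W(f,g)=a(n)[f(n)g(n+1)-f(n+1)g(n)]$ does not
depend on $n$. Set
\[
k(m,n;z)=u_{\pi/2}(m,z)u_0(n,z)-u_{\pi/2}(n,z)u_0(m,z).
\]
Expanding $f$ and $g$ in the basis $u_{\pi/2},u_0$ gives
$f(m)g(n)-f(n)g(m)=W(f,g)\,k(m,n;z)$. If $|W(f,g)|=1$, Lagrange's identity
therefore reads
\begin{equation}\label{lagrange}
\|f\|_L^2\|g\|_L^2-|\langle f,g\rangle_L|^2=\sum_{m<n}w(m)w(n)\,|k(m,n;z)|^2 .
\end{equation}
For $z=E\in\R$, let $Q_L$ be the Gram matrix of $u_0,u_{\pi/2}$ with respect to
$\langle\cdot,\cdot\rangle_L$. Its quadratic form at $(\cos\theta,\sin\theta)$ is
$\|u_\theta\|_L^2$, so its eigenvalues are the squares of the two factors in
\eqref{D}. Hence
\begin{equation}\label{Dsum}
D_L(E)^2=\det Q_L=\sum_{m<n}w(m)w(n)\,|k(m,n;E)|^2 .
\end{equation}

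\begin{lemma}\label{area}
Let $E,\eta\in\R$. If $f,g$ are solutions at $E+i\eta$ with $W(f,g)=1$, then
$\|f\|_L\|g\|_L\ge D_L(E)$.
\end{lemma}

\begin{proof}
Fix $m<n$. The function $k(m,n;z)$ is a polynomial in $z$. The sequence
$j\mapsto k(m,j;z)$ is a solution at $z$ that vanishes at $m$ and equals $1/a(m)$ at
$m+1$. If it also vanishes at $n$, then it is an eigenvector, with eigenvalue $z$,
of the real symmetric matrix obtained by restricting $H$ to $m<j<n$. Thus all zeros
of the polynomial are real. Factoring it, we find
$|k(m,n;E+i\eta)|\ge|k(m,n;E)|$. Now compare \eqref{lagrange} with \eqref{Dsum}.
\end{proof}

Let $z=E+i\eta$ with $\eta>0$. We recall the formula for the Green function (see
\cite{Ber,Teschl}). There are solutions $u_\pm$ at $z$, with $W(u_-,u_+)=1$, such
that $u_+$ is square summable at $+\infty$, while $u_-$ vanishes at $0$ (half-line)
or is square summable at $-\infty$ (whole line). In terms of these,
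\begin{equation}\label{green}
\langle(H-z)^{-1}\delta_m,\delta_n\rangle=u_-(\min\{m,n\})\,u_+(\max\{m,n\}).
\end{equation}

\begin{proposition}\label{weyl}
Let $F(s)=s^2/(1+s^2)$. Then
\[
\|u_+\|_L^2\ge F\big(\eta D_L(E)\big)\sum_{n\ge1}|u_+(n)|^2 .
\]
\end{proposition}

\begin{proof}
Put $v(n)=1-w(n)$ for $n\ge1$ and $v(n)=0$ otherwise, and let $\tau=\|\sqrt v\,u_+\|$.
Whenever $w(m)v(n)\ne0$ we have $m\le\floor{L}+1\le n$. By \eqref{green}, the
operator $\sqrt v\,(H-z)^{-1}\sqrt w$ thus has the matrix entries
$\sqrt{v(n)}\,u_+(n)\cdot\sqrt{w(m)}\,u_-(m)$. It is of rank one, with norm
$\tau\|u_-\|_L$, and so $\tau\|u_-\|_L\le1/\eta$. By Lemma~\ref{area},
\[
\eta D_L(E)\,\tau\le\eta\,\tau\,\|u_-\|_L\|u_+\|_L\le\|u_+\|_L .
\]
The claim follows, because $\sum_{n\ge1}|u_+(n)|^2=\|u_+\|_L^2+\tau^2$.
\end{proof}

\section{From the resolvent to wavepacket spreading}

The passage to dynamics has nothing to do with one dimension. Inner products are
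linear in the first argument.

\begin{lemma}\label{dyn}
Let $H$ be self-adjoint and $B$ bounded on a Hilbert space, and let $\psi\ne0$ have
spectral measure $\mu$. For $T>0$, put $\eta=2/T$ and $\psi_E=(H-E-i\eta)^{-1}\psi$.
Then
\[
\big\langle\|Be^{-iHt}\psi\|^2\big\rangle_T\ge
\frac12\int_\R\frac{\|B\psi_E\|^2}{\|\psi_E\|^2}\,d\mu(E).
\]
\end{lemma}

\begin{proof}
Call the left-hand side $P$. Fix a bounded interval $S$ and define
\[
g(E)=\frac{B\psi_E}{\|\psi_E\|^2},\qquad
h(t)=\int_Se^{-iEt}g(E)\,d\mu(E),\qquad
I=\int_S\frac{\|B\psi_E\|^2}{\|\psi_E\|^2}\,d\mu(E).
\]
The function $g$ is continuous and $I$ is finite. It suffices to prove $I\le2P$.
Since $\psi_E=i\int_0^\infty e^{iEt-\eta t}e^{-iHt}\psi\,dt$,
\[
I=\int_S\langle B\psi_E,g(E)\rangle\,d\mu(E)
=i\int_0^\infty e^{-\eta t}\langle Be^{-iHt}\psi,h(t)\rangle\,dt .
\]
Apply the Cauchy--Schwarz inequality and extend the integral of $\|h\|^2$ to the
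whole line:
\begin{align}
I^2\le\frac P\eta\int_\R e^{-\eta|t|}\|h(t)\|^2\,dt
&=2P\int_S\int_S\frac{\langle g(E),g(E')\rangle}{(E-E')^2+\eta^2}\,d\mu(E')\,d\mu(E)
\notag\\
&\le2P\int_S\|g(E)\|^2\int_\R\frac{d\mu(E')}{(E-E')^2+\eta^2}\,d\mu(E).
\label{schur}
\end{align}
In the last step we used $2|\langle g(E),g(E')\rangle|\le\|g(E)\|^2+\|g(E')\|^2$ and
the symmetry of the kernel. The inner integral in \eqref{schur} equals
$\|\psi_E\|^2$, so the last line is $2PI$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{half}]
Use Lemma~\ref{dyn} with $\psi=\delta_1$ and $B=\sqrt w$. By \eqref{green}, $\psi_E$
is a multiple of $u_+$, so Proposition~\ref{weyl} gives
$\|B\psi_E\|^2/\|\psi_E\|^2\ge F(2D_L(E)/T)$. This is the first inequality in
\eqref{main}. If $L^+_{T^{-1}}(E)\le L$, then $D_L(E)\ge T$, and the second
inequality follows from $\frac12F(2)=\frac25$.
\end{proof}

This completes the proof of the main theorem. The transfer matrix version follows
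by the same comparison of scales as in \cite{KKL}.

\begin{proof}[Proof of Corollary~\ref{transfer}]
Bound $\|\Phi(n,E)\|^2$ by the sum of the squares of its four entries, and use
$w(n+1)\le w(n)$ for $n\ge1$. This gives
\[
\|\Phi(E)\|_L^2\le2\big(\|u_0\|_L^2+\|u_{\pi/2}\|_L^2\big)\le4\max_\theta\|u_\theta\|_L^2 .
\]
For $L\ge2$ and every $\theta$ we also have
$\|u_\theta\|_L\ge\|u_\theta\|_2\ge\|\Phi(1,E)^{-1}\|^{-1}$. Therefore
$\|\Phi(E)\|_L\le2\|\Phi(1,E)^{-1}\|D_L(E)$, and $\tilde L^+_{T^{-1}}(E)\le L$
implies $D_L(E)\ge T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{whole}]
Use Lemma~\ref{dyn} with $\psi=\delta_1$ and the multiplication operator $B$ for
which $\|Bf\|=\|f\|_{L_1,L_2}$. By \eqref{green}, $\psi_E$ is a multiple of $u_+$ on
$n\ge1$ and a multiple of $u_-$ on $n\le0$. Suppose that $D^-_{L_1}(E)\ge T$ and
$D_{L_2}(E)\ge T$. Apply Proposition~\ref{weyl} to the first piece and its mirror
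image to the second, and add. The result is
$\|B\psi_E\|^2\ge\frac45\|\psi_E\|^2$, which proves the first statement. The second
follows as in Corollary~\ref{transfer}.
\end{proof}

\section{The Fibonacci Hamiltonian: traces and dynamical bounds}

Fix $E\in\R$. Let $q_0=q_1=1$ and $q_{k+1}=q_k+q_{k-1}$, and write
$\Phi_k=\Phi(q_k,E)$ and $x_k=\tr\Phi_k$. We need two standard algebraic facts
\cite{KKT,Suto}, the repetition property and the trace invariant. For $k\ge3$,
\begin{gather}
V(q_k+n)=V(n)\qquad(1\le n\le q_k),\label{rep}\\
x_{k-1}^2+x_k^2+x_{k+1}^2-x_{k-1}x_kx_{k+1}=4+\lambda^2.\label{inv}
\end{gather}
Put $d_k=D_{q_k}(E)$ and $y_k=\max\{2,|x_k|\}$.

\begin{lemma}\label{repeat}
For $k\ge3$ we have $d_{k+1}\ge y_k\,d_{k-1}$.
\end{lemma}

\begin{proof}
The quadratic form of $Q_N$ at the initial data $(u(1),u(0))^t$ of a real solution is
$\sum_{n=1}^Nu(n)^2$. Let $Q=Q_{q_{k-1}}$, which is positive definite because
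$q_{k-1}\ge2$. Splitting the sum at $q_k$ and using \eqref{rep}, we get
\[
Q_{q_{k+1}}=Q_{q_k}+\Phi_k^tQ\Phi_k\ge Q+\Phi_k^tQ\Phi_k=Q^{1/2}(1+A^tA)Q^{1/2},
\]
where $A=Q^{1/2}\Phi_kQ^{-1/2}$ has determinant $1$ and trace $x_k$. Now
\[
\det(1+A^tA)=2+\tr A^tA=(A_{11}+A_{22})^2+(A_{12}-A_{21})^2\ge x_k^2 .
\]
This determinant is also at least $4$, since $\tr A^tA\ge2\det A=2$. The lemma now
follows from \eqref{Dsum}.
\end{proof}

\begin{lemma}\label{three}
For $k\ge3$ we have $y_{k-1}y_ky_{k+1}\ge4\lambda-8$.
\end{lemma}

\begin{proof}
Denote the product by $Y$. If $s,t\ge4$, then $s+t\le4+st/4$. Using this twice gives
$y_{k-1}^2+y_k^2+y_{k+1}^2\le8+Y^2/16$. By \eqref{inv},
$\lambda^2\le4+Y+Y^2/16=(2+Y/4)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fib}]
By Lemma~\ref{repeat}, $d_{k+1}d_k\ge y_k\,d_kd_{k-1}$ for $k\ge3$, and by
\eqref{Dsum}, $d_3\ge d_2=1$. Iterating and applying Lemma~\ref{three}, we obtain
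\[
d_{3j+3}^2\ge d_{3j+3}\,d_{3j+2}\ge y_3y_4\cdots y_{3j+2}\ge(4\lambda-8)^j
\qquad(j\ge1).
\]
Choose $j=\lceil2\log(T+1)/\log(4\lambda-8)\rceil$ and put $q=q_{3j+3}$. Then
$D_q(E)\ge T$ for every $E\in\R$. Since $q_k\le\omega^{-k}$ and $\omega^{-6}<18$, we
have $q\le18\,(T+1)^{p(\lambda)}$.

The definition of $V$ gives $V(-1-n)=V(n)$ for $n\ge1$, so the potential on
$[-q-1,-2]$ is the mirror image of the potential on $[1,q]$. Every term of the sum
\eqref{Dsum} for $D_q(E)^2$ therefore also occurs in the corresponding sum for
$D^-_{q+1}(E)^2$, and $D^-_{q+1}(E)\ge T$. Thus
$L^\pm_{T^{-1}}(E)\le19\,(T+1)^{p(\lambda)}$ for all $E\in\R$, and
Theorem~\ref{whole} completes the proof.
\end{proof}

\end{document}
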